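# Using Replication to Test Causal Hypotheses in Conjoint Analysis: Exact Minimax Power and Optimal Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjoint experiments randomize many factors at once, and researchers want to know whether a given factor affects choices at all. The conditional randomization test controls type I error for this question, but the power that a valid procedure can guarantee has been unknown. We determine it, over all designs and all tests. Let $\varepsilon$ be the root mean square effect of a binary factor across the combinations of the other factors, and let $N$ be the number of responses. Under the usual independent randomization, the required $N$ grows exponentially with the number of factors. Repeating combinations removes this dependence. We prove that the best guaranteed power at level $\alpha$ is asymptotically $1-(1-\alpha)\exp\{-N\varepsilon^2/(\log N)^2\}$ for designs fixed in advance, and $1-(1-\alpha)\exp\{-\sqrt{\pi e/2}\,N\varepsilon^2/\log N\}$ for adaptive designs. The optimal adaptive design repeats a combination until its running score falls inside a square-root boundary. It has finite-sample guarantees against every pattern of interactions. It also gives an upper confidence bound, optimal including the constant, with which one can conclude that a factor does not matter. Finally, we construct two-sided confidence intervals of minimax rate for the size of the effect.

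## 1 Introduction

Conjoint analysis measures preferences over objects that differ in many attributes. A respondent sees two randomly generated profiles, such as two political candidates, and picks one. The usual summary is the average marginal component effect (AMCE) of Hainmueller et al. (2014), which averages the effect of one factor over the values of the others. Effects of opposite sign cancel in this average, so a factor with zero AMCE can still be decisive.

Ham, Imai and Janson (2022) therefore proposed testing whether a factor matters in any way. They combine the conditional randomization test (CRT; Candès et al., 2018) with a machine learning statistic, and their test is valid without a model. Its power, however, is supported by simulations with two-way interactions, and a failure to reject does not show that the factor is unimportant. Three questions remain. How many responses are needed to detect an effect of arbitrary form? Which experiment should be run? Can one certify that a factor has little effect?

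In this paper, we answer all three (Section 3). Our main result, Theorem 3.3, gives the limiting minimax power in closed form. The table shows the number of responses needed for level $\alpha$ and power $1-\beta>\alpha$ against every effect of root mean square size $\varepsilon$. It assumes that $\varepsilon$ is small and that the number $|\mathcal Z|$ of combinations of the other factors is large. We write $\lambda=\log\{(1-\alpha)/\beta\}$.

| Design | Responses needed |
|---|---|
| Independent uniform randomization, any test | at least of order $\sqrt{\lvert\mathcal Z\rvert}\,\varepsilon^{-2}$ |
| Best design fixed in advance | $(1+o(1))\,\lambda\,\varepsilon^{-2}\log^2(1/\varepsilon^2)$ |
| Best adaptive design | $(1+o(1))\sqrt{2/(\pi e)}\;\lambda\,\varepsilon^{-2}\log(1/\varepsilon^2)$ |

The first row is a classical calculation, and the other two are new. Even a constant effect requires of order $\varepsilon^{-2}$ responses. Thus, with the right design, protection against all possible interactions costs a single logarithm, whatever the number of factors.

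We then show how to bound and estimate the size of the effect (Section 3.4). The methods also apply to factors with many levels and to the regularity assumptions of conjoint analysis (Section 3.5). Section 4 evaluates the finite-sample guarantees for an existing study. All proofs are in the appendices.

## 2 Empirical Motivation

### 2.1 Gender in a Candidate Choice Experiment

Ono and Burden (2019) randomized 13 attributes of political candidates and collected 7,915 choices between congressional candidates. The estimated AMCE of gender was close to zero. Ham et al. (2022) rejected the hypothesis of no effect after using the presidential part of the survey to select an interaction for their statistic. Had they not rejected, the analysis could not have said whether gender was irrelevant or the statistic had looked in the wrong place. We return to this study in Section 4.

### 2.2 Limitations of Existing Approaches

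Under independent randomization, a study of this kind almost never shows the same combination of attributes twice. Its power must then come from structure that the statistic anticipates. For the same reason, assumption-free inference about the importance of a variable has been one-sided. Zhang and Janson (2020) construct lower confidence bounds and show that informative upper bounds are unavailable from independent draws. Ham and Qiu (2022) extend the CRT to adaptive sampling and demonstrate gains in power, but do not identify an optimal design.

The closest theory concerns the search for biased coins. When the bias and the frequency of such coins are known, optimal searches are available (Malloy et al., 2012; Chandrasekaran and Karp, 2014), and Castro (2014) treats the corresponding detection problem. When both are unknown, Jamieson et al. (2016) find a biased coin at cost $O\{\varepsilon^{-2}\log(1/\varepsilon)\log\log(1/\varepsilon)\}$, against a lower bound of order $\varepsilon^{-2}$. Saad et al. (2023) allow arbitrary effects of a common sign, with further factors logarithmic in $|\mathcal Z|$. Levin's work investment strategy (see Goldreich, 2014) plays a similar role for non-adaptive sampling. These results leave logarithmic gaps. For the testing problem we close the gaps, find the constants, and obtain the entire limiting power function.

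## 3 The Proposed Methodology

### 3.1 Notation and Setup

Let $x\in\{-1,1\}$ be the factor of interest, for example the gender of the left candidate. The *context* $z$ collects everything else in the task and lies in a finite set $\mathcal Z$. Let $\mu$ be the distribution of contexts of interest, with full support. Let $f(x,z)$ be the probability that a randomly sampled respondent chooses the left profile. We place no restriction on $f$. Define
$$\tau(z)=f(1,z)-f(-1,z),\qquad \theta=\sum_z\mu(z)\tau(z)^2 .$$
The AMCE is $\sum_z\mu(z)\tau(z)$, whereas $\sqrt\theta$ is the root mean square effect. The hypothesis that the factor does not matter in any way is $H_0:\theta=0$.

A design selects $(X_s,Z_s)$ for $s=1,\dots,N$ and observes $Y_s\in\{0,1\}$. Given the past and $(X_s,Z_s)$, the response equals one with probability $f(X_s,Z_s)$. An *adaptive* design may use earlier responses and auxiliary randomness in any way. A *fixed* design may use only auxiliary randomness. The *standard* design draws all $Z_s\sim\mu$ and all fair signs $X_s$ independently. For a class of designs, the minimax power is
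$$\operatorname{Pow}(N,\varepsilon)=\sup_{\text{design},\,\phi}\ \inf_{f:\ \theta\ge\varepsilon^2}\mathbb E_f\,\phi ,$$
where $\phi$ ranges over all possibly randomized level-$\alpha$ tests of $H_0$. Throughout, $\alpha\in(0,1)$, $N\geq 3$, and
$$L=\log N,\qquad c=\sqrt{2/(\pi e)}\approx0.484 .$$

The following bound is an instance of the argument of Paninski (2008). It covers the CRT with any statistic.

**Proposition 3.1 (Standard design).** Under the standard design, for $0<\varepsilon\le1$,
$$\operatorname{Pow}(N,\varepsilon)\le\alpha+\Big[\alpha\Big\{\exp\Big(\tfrac12N^2\varepsilon^4\sum_z\mu(z)^2\Big)-1\Big\}\Big]^{1/2}.$$

Our designs draw each $X_s$ as a fresh fair sign and record the *score*
$$W_s=X_s(2Y_s-1)\in\{-1,1\}.$$
Given the past and $Z_s$, the score has mean $\tau(Z_s)$. Under $H_0$ the scores are therefore independent fair signs. This remains true when respondents complete several tasks with arbitrary dependence, provided that $Y_s$ is independent of $X_s$ given $Z_s$ and the past. The level of our tests holds in that generality. Power and coverage are stated for the sampling model above.

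### 3.2 The Square-Root Design

Suppose that a context has been shown $t$ times and its scores sum to $S_t$. For $t\ge2$, the statistic $U_t=(S_t^2-t)/\{t(t-1)\}$ is unbiased for its squared effect. We arrange for the context to stay in the experiment with conditional probability equal to the positive part of $U_t$. Put $u_1\equiv1$ and, for $t\ge2$,
$$u_t(y)=\frac{(y^2-t)_+}{t(t-1)},\qquad \bar u_t(y)=\frac{t+y}{2t}\,u_{t-1}(y-1)+\frac{t-y}{2t}\,u_{t-1}(y+1).$$
Appendix B shows that $u_t\le\bar u_t$ at every attainable value of $S_t$.

> **Algorithm 1: Square-root design**
>
> **Input:** budget $N$, distribution $\mu$.
>
> Repeat until $N$ responses have been collected:
> 1. Draw a context from $\mu$, independently of the past.
> 2. Show it repeatedly, with a fresh sign $X$ each time. After its $t$th response, $t\ge2$, keep it with probability $u_t(S_t)/\bar u_t(S_t)$. Otherwise dismiss it and return to step 1.
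>
> **Output:** the number $D$ of dismissed contexts.

A context is always dismissed if $|S_t|\le\sqrt t$, and it is always kept if $t\geq3$ and $|S_t|\ge1+\sqrt{t-1}$. The rule is thus a square-root boundary with randomization at the edge. The construction uses the reverse martingale technique developed for Bernoulli factories (Keane and O'Brien, 1994; Nacu and Peres, 2005; Łatuszyński et al., 2011). The special role of the boundary $\sqrt t$ for exit times goes back to work such as Breiman (1967).

A context with effect $\tau$ is kept forever with probability exactly $\tau^2$. A factor that matters therefore stalls the experiment, and we reject $H_0$ when $D$ is small.

**Theorem 3.2 (Finite-sample guarantees).** Consider Algorithm 1 with any $\mu$.

(a) For every $f$ and every integer $n\ge1$, the test that rejects when $D<n$ has power at least $1-(1-\theta)^n$.

(b) Under $H_0$, the distribution of $D$ depends only on $N$. If $n(2+L)<N$, then
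$$\mathbb P(D<n)\le\frac{n(2N+2+L)}{\{N-n(2+L)\}^2}.$$
Moreover, $DL/N\to1/c$ in probability as $N\to\infty$.

As with the CRT, an exact $p$-value is available by resampling. One simply reruns Algorithm 1 with fair signs in place of the scores.

### 3.3 Exact Minimax Power

For surveys that cannot adapt, we propose the *harmonic design*, a finely tuned form of Levin's strategy. Let $\gamma=(1+L^{-1/4})L^2/N$. Put $d_0=\gamma/L$ and $d_j=j\gamma$ for integers $1\le j\le1/\gamma$, and define
$$h_j=\log\{(j+1)L^2\},\qquad m_j=\Big\lceil 2\big(\sqrt{h_j}+\sqrt{\log L}\big)^2/d_j\Big\rceil .$$
Draw one context from $\mu$ for each $j$, independently, and show it $m_j$ times. Reject if, for some $j$, the sum of its scores is at least $\sqrt{2m_jh_j}$ in absolute value. For large $N$ this design uses at most $N$ responses.

Our main result states that neither design can be improved.

**Theorem 3.3 (Exact minimax power).** Let $N\to\infty$, let $\Lambda\in(0,\infty)$, and let $\mu=\mu_N$ satisfy $\max_z\mu(z)\le1/N$.

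(a) For adaptive designs, if $N\varepsilon^2/\log N\to\Lambda$, then
$$\operatorname{Pow}(N,\varepsilon)\to1-(1-\alpha)\exp\big(-\sqrt{\pi e/2}\;\Lambda\big).$$

(b) For fixed designs, if $N\varepsilon^2/(\log N)^2\to\Lambda$, then
$$\operatorname{Pow}(N,\varepsilon)\to1-(1-\alpha)\exp(-\Lambda).$$

The square-root design attains the limit in (a), and the harmonic design attains the limit in (b). Neither these designs nor their tests depend on $\varepsilon$. They guarantee this power for every $\mu$.

The condition on $\mu$ says that no single context is common, as is typical in conjoint analysis. The two tests can be run with size tending to zero, and the factor $1-\alpha$ comes from spending the remaining level on an independent coin flip. In practice that level is better spent on a machine learning CRT applied to a small separate sample. The worst-case power is then at least the stated limit with $1-\alpha$ replaced by one.

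The main difficulty is to show that no adaptive design does better. An effect of size $\delta$ in a fraction $\varepsilon^2/\delta^2$ of contexts gives the same $\theta$ for every $\delta$, and one response can be informative about many values of $\delta$ at once. We control this sharing by capping each context's likelihood ratio at the random level $\exp\{(1+\zeta^2)/2\}$, where $\zeta$ is standard normal. With this cap, the information in one response, integrated over $\log\delta$, has the same bound whatever the history. That bound matches the cost of Algorithm 1.

### 3.4 Ruling Out and Measuring an Effect

The count $D$ also certifies that a factor is unimportant. Let $f_0\equiv1/2$.

**Corollary 3.4 (Optimal upper confidence bound).** Under Algorithm 1, the bound $\bar\theta=\log(1/\alpha)/D$, taken as $\infty$ when $D=0$, satisfies $\mathbb P_f(\theta\le\bar\theta)\ge1-\alpha$ for all $f$, $\mu$ and $N$. Under $H_0$, $N\bar\theta/L\to c\log(1/\alpha)$ in probability.

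Conversely, suppose that $\max_z\mu(z)\le1/N$, and let $\tilde\theta$ be any upper bound with the same coverage under any adaptive design. Then, for $0<\Lambda<c\log(1/\alpha)$,
$$\limsup_{N\to\infty}\mathbb P_{f_0}(\tilde\theta<\Lambda L/N)\le\alpha e^{\Lambda/c}<1 .$$

At the 95% level the rule is simple: after $D$ dismissals, the mean squared effect is at most $3/D$.

With a different design, the effect can be estimated at the same rate at which it can be detected, whatever its size.

**Theorem 3.5 (Two-sided intervals).** Fix $\alpha<1/2$. Let $r_N=\sqrt{L/N}$ for adaptive designs and $r_N=L/\sqrt N$ for fixed designs. In each class there are a design and an estimator $\hat\sigma$ such that
$$\mathbb P_f\big(|\hat\sigma-\sqrt\theta|\le C_\alpha r_N\big)\ge1-\alpha\quad\text{for all }f,\ \mu,\ N,$$
where $C_\alpha$ depends only on $\alpha$. There is also $a_\alpha>0$ such that, when $N$ is large and $\max_z\mu(z)\le1/N$, no design and estimator in the class have this property for all $f$ with $a_\alpha$ in place of $C_\alpha$.

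The estimator in Appendix D uses randomized multilevel sampling (Rhee and Glynn, 2015). As in Giles and Haji-Ali (2019), the number of replicates adapts to the data.

### 3.5 Generalizations and Regularity Assumptions

**Several levels or factors.** Add a pair of distinct levels $(x,x')$ to the context, and let the fair sign choose between them. Then $\theta=\mathbb E\{f(x,z)-f(x',z)\}^2$, and all guarantees for our designs hold unchanged. Suppose that each cell $(x,z)$ appears in the drawn comparison with probability at most $1/N$. Appendix E shows that the impossibility half of Theorem 3.3 then holds with $2\Lambda$ in place of $\Lambda$. Our sample sizes are thus asymptotically within a factor of two of optimal for every factor.

**Profile order, carryover and fatigue.** Ham et al. (2022) test these assumptions in the hope of accepting them, which calls for an upper confidence bound. For profile order, let the context be a pair of profiles, let $X$ determine their order, and let $Y$ record whether the first member of the pair is chosen. For carryover or fatigue, let the context consist of a final task and two possible sequences of earlier tasks, and let $X$ select the sequence. Each observation then uses one respondent. In each case Corollary 3.4 bounds the mean squared violation.

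## 4 Application to a Conjoint Experiment

We evaluate the guarantees for the study in Section 2.1, treating its $N=7{,}915$ responses as independent. There are $9{,}953{,}280$ possible profiles. Taking the left candidate's gender as $x$ leaves about $4.95\times10^{13}$ equally likely contexts.

Under the standard design, Proposition 3.1 shows that every test at level $0.05$ has power below $0.0502$ against some alternative with $\theta=1$. For that alternative, gender determines the choice in every context.

Under the square-root design with the same budget, Theorem 3.2(b) shows that rejecting when $D<130$ has level below $0.05$. By Theorem 3.2(a), its power is at least $0.8$ against every alternative with $\sqrt\theta\ge0.111$. If gender is irrelevant, then $D\ge390$ with probability above one half, in which case the 95% upper bound on $\sqrt\theta$ is below $0.088$. These figures rest on Chebyshev's inequality and are conservative.

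## 5 Concluding Remarks

Whether a factor matters in any way can be decided with a number of responses that does not depend on the number of other factors. The experiment must repeat contexts, and we have identified the asymptotically best way to do so, with and without adaptation. The same idea lets researchers conclude that a factor is unimportant.

Some limitations remain. The limits in Theorem 3.3 are approached slowly, so studies should be planned with the exact null distribution of $D$. Our criterion is the worst case, and a well-chosen statistic can do better against structured effects. We have not determined the sharp constant for factors with more than two levels, or the cost of adapting in only a few survey waves.

## A Proof of Proposition 3.1

In all appendices, $\mathbb P_0$ and $\mathbb E_0$ refer to $f_0\equiv1/2$. For impossibility results we use alternatives of the form
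$$f(x,z)=\{1+x\tau(z)\}/2. \tag{1}$$
Under (1), the score $W_s$ has conditional mean $\tau(Z_s)$ however the design chooses $X_s$. Counting the auxiliary randomness as part of the data, the likelihood ratio with respect to $\mathbb P_0$ is $\prod_s\{1+\tau(Z_s)W_s\}$ for every design.

Take $\tau(z)=\varepsilon\xi_z$ with independent fair signs $\xi_z$, so that $\theta=\varepsilon^2$. Let $Q$ be the likelihood ratio averaged over $\xi$. With $\xi'$ an independent copy,
$$\mathbb E_0Q^2=\mathbb E\Big(1+\varepsilon^2\sum_z\mu(z)\xi_z\xi_z'\Big)^N\le\prod_z\cosh\{N\varepsilon^2\mu(z)\}\le\exp\Big(\tfrac12N^2\varepsilon^4\sum_z\mu(z)^2\Big).$$
The average power is $\mathbb E_0\phi+\mathbb E_0\phi(Q-1)$. By the Cauchy–Schwarz inequality, this is at most $\alpha+\{\alpha(\mathbb E_0Q^2-1)\}^{1/2}$. ∎

## B Proof of Theorem 3.2

Let $T\in\{2,3,\dots,\infty\}$ be the number of responses that a context receives when the budget is unlimited.

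**Lemma B.1.** For a context with effect $\tau$, we have $\mathbb P(T>t)=\mathbb E\,u_t(S_t)$ and $\mathbb P(T=\infty)=\tau^2$. If $\tau=0$, then $\mathbb P(T>t)\le1/t$ and $t\,\mathbb P(T>t)\to c$.

*Proof.* Extend the scores to an infinite independent sequence with mean $\tau$. Given $S_t=y$, the first $t$ scores are exchangeable, and the last equals one with probability $(t+y)/(2t)$. Hence $\bar u_t(y)=\mathbb E\{u_{t-1}(S_{t-1})\mid S_t=y\}$.

The statistic $U_t$ is the average of $W_iW_j$ over $i<j\le t$, so $\mathbb E(U_{t-1}\mid S_t)=U_t$ for $t\ge3$. Jensen's inequality gives $u_t\le\bar u_t$. For $t=2$ this inequality reads $u_2\le1$, which also holds. We set $0/0=0$.

We claim that $\mathbb P(T>t,S_t=y)=u_t(y)\,\mathbb P(S_t=y)$. This is clear for $t=1$. If it holds for $t-1$, then
$$\mathbb P(T>t-1,S_t=y)=\sum_{w=\pm1}u_{t-1}(y-w)\,\mathbb P(S_{t-1}=y-w,\,W_t=w)=\bar u_t(y)\,\mathbb P(S_t=y).$$
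Multiplying by $u_t(y)/\bar u_t(y)$ proves the claim. Since $U_t\to\tau^2$ almost surely and $|U_t|\le1$, we obtain $\mathbb P(T=\infty)=\tau^2$.

If $\tau=0$, then $S_t^2-t$ has mean zero and variance $2t(t-1)$. For $t\ge2$, therefore,
$$\mathbb P(T>t)=\frac{\mathbb E|S_t^2-t|}{2t(t-1)}\le\frac1{\sqrt{2t(t-1)}}\le\frac1t .$$
The bound is trivial for $t=1$. Finally, the central limit theorem and the bounded fourth moment of $S_t/\sqrt t$ give $t\,\mathbb P(T>t)\to\mathbb E(\zeta^2-1)_+=2e^{-1/2}/\sqrt{2\pi}=c$. ∎

The successive contexts have independent, identically distributed durations $T_1,T_2,\dots$, and $D\ge n$ exactly when $T_1+\dots+T_n\le N$. By the lemma, $\mathbb P_f(T_i=\infty)=\theta$. Thus
$$\mathbb P_f(D\ge n)\le(1-\theta)^n, \tag{2}$$
which is part (a).

Under $H_0$ the law of $T_i$ is the one with $\tau=0$. Let $T_i'=\min(T_i,N+1)$, so that $D<n$ exactly when $\sum_{i\le n}T_i'>N$. The lemma gives
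$$\mathbb ET_i'=\sum_{t=0}^N\mathbb P(T>t)\le2+L,\qquad \mathbb ET_i'^2=\sum_{t=0}^N(2t+1)\mathbb P(T>t)\le2N+2+L .$$
Chebyshev's inequality yields the bound in (b).

The lemma also gives $\mathbb ET_i'\sim cL$. For fixed $a>0$ and $n=\lfloor aN/(cL)\rfloor$, the variable $N^{-1}\sum_{i\le n}T_i'$ has mean $a+o(1)$ and variance $O(1/L)$. So $\mathbb P(D\ge n)$ tends to one if $a<1$ and to zero if $a>1$. ∎

## C Proof of Theorem 3.3

We use Hoeffding's inequality in the following form. For a sum $S_t$ of $t$ independent signs with mean $\tau$, each of the events $\pm(S_t-t\tau)\ge y$, $y\geq0$, has probability at most $e^{-y^2/(2t)}$.

### C.1 Attainability

It suffices to find tests with size tending to zero and worst-case type II error at most $e^{-\Lambda/c}+o(1)$ in case (a), or $e^{-\Lambda}+o(1)$ in case (b). Rejecting in addition on an independent event of probability $\alpha-o(1)$ keeps the level at $\alpha$ and multiplies the type II error by $1-\alpha+o(1)$.

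**Adaptive designs.** By Theorem 3.2(b), there are integers $n_N\sim N/(cL)$ with $\mathbb P(D<n_N)\to0$ under $H_0$. By (2), the type II error is at most $\exp(-n_N\varepsilon^2)\to e^{-\Lambda/c}$.

**Fixed designs.** Uniformly in $j$, we have $(\sqrt{h_j}+\sqrt{\log L})^2=\log(j+1)+O(\sqrt{L\log L})$. Also $m_0=O(L\log L/\gamma)$. Summing over $j\le1/\gamma\le N$ gives
$$\sum_jm_j\le\frac{L^2+O(L^{3/2}\sqrt{\log L})}{\gamma}\le N$$
for large $N$. The size is at most $\sum_j2e^{-h_j}=O(1/L)$.

If the $j$th context has $\tau^2\ge d_j$, then $m_j|\tau|\ge\sqrt{2m_jh_j}+\sqrt{2m_j\log L}$. It then triggers rejection with probability at least $1-1/L$. For $Z\sim\mu$,
$$\sum_j\mathbb P\{\tau(Z)^2\ge d_j\}=\mathbb E\Big[\Big\lfloor\frac{\tau(Z)^2}{\gamma}\Big\rfloor+\mathbf 1\Big\{\tau(Z)^2\ge\frac\gamma L\Big\}\Big]\ge\frac\theta\gamma-\frac1L .$$
By independence across $j$, the type II error is at most $\exp\{-(1-1/L)(\varepsilon^2/\gamma-1/L)\}\to e^{-\Lambda}$.

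### C.2 Reduction of the Converse

Let $\Lambda'=\Lambda/c$ in case (a) and $\Lambda'=\Lambda$ in case (b). We prove that every sequence of designs in the class, and every sequence of tests $\phi$, satisfies
$$\sup_{f:\ \theta\ge\varepsilon^2}\mathbb E_f(1-\phi)\ \ge\ e^{-\Lambda'}\,\mathbb E_0(1-\phi)-o(1). \tag{3}$$
Since $\mathbb E_0(1-\phi)\ge1-\alpha$ for a level-$\alpha$ test, this completes the proof of the theorem.

Fix $\eta\in(0,1/4)$. Constants below may depend on $\eta$ and on a bound for $\Lambda$, but not on $\delta$ or the design. For $\delta\in(0,1)$, put
$$p=(1+\eta)\varepsilon^2/\delta^2 .$$
We use only values of $\delta$ for which $p\to0$ uniformly. Draw the $\tau(z)$ independently, equal to $0$ with probability $1-p$ and to each of $\pm\delta$ with probability $p/2$. Define $f$ by (1).

Under this prior, $\theta$ has mean $(1+\eta)\varepsilon^2$ and variance at most $p\delta^4\sum_z\mu(z)^2\le2\varepsilon^2/N$. Since $N\varepsilon^2\to\infty$, the prior probability that $\theta<\varepsilon^2$ tends to zero uniformly in $\delta$. The likelihood ratio averaged over the prior is
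$$Q_\delta=\prod_z\Big\{1-p+p\,\frac{\ell_z^++\ell_z^-}2\Big\},\qquad \ell_z^\pm=\prod_{s:\,Z_s=z}(1\pm\delta W_s).$$

**Lemma C.1.** Suppose there are a probability measure $\nu$ on a set $I$ of values of $\delta$, statistics $A_\delta\ge0$, and a constant $a$ such that

(i) $\sup_{\delta\in I}\mathbb P_0(\log Q_\delta<-A_\delta-\eta)\to0$, and

(ii) $\int A_\delta\,\nu(d\delta)\le a+o(1)$, uniformly over all realizations of the data.

Then the left side of (3) is at least $e^{-a-\eta}\,\mathbb E_0(1-\phi)-o(1)$.

*Proof.* Call the left side $\beta_N$. Uniformly in $\delta\in I$,
$$\beta_N\ge\mathbb E_0\{(1-\phi)Q_\delta\}-o(1)\ge e^{-\eta}\,\mathbb E_0\{(1-\phi)e^{-A_\delta}\}-o(1).$$
Integrate against $\nu$. Jensen's inequality gives $\int e^{-A_\delta}\nu(d\delta)\ge e^{-a-o(1)}$ for every realization. ∎

It remains to verify (i) and (ii) with a constant $a$ that tends to $\Lambda'$ as $\eta\to0$. In both cases we use
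$$\log(1+y)\ge y-y^2\qquad(y\ge-1/2). \tag{4}$$

### C.3 The Converse for Adaptive Designs

Take $I=[\varepsilon L,\,L^{-2}]$, and let $\nu$ be proportional to $d\delta/\delta$. Then $\int_Id\delta/\delta=(1/2+o(1))L$. On $I$ we have $p\le2/L^2$ and $p\delta^2N=O(L)$.

**Step 1: the cap.** Define
$$k_*(v)=\frac{\mathbf 1\{v>1/2\}}{c\pi\sqrt{2v-1}} .$$
Substituting $v=(1+y^2)/2$ shows that $2k_*(v)e^{-v}$ is the density of $(1+\zeta^2)/2$. The key identity is
$$\int_0^\infty k_*\big(ry-r^2/2\big)\frac{dr}r=\frac1c\,\mathbf 1\{y>1\}. \tag{5}$$
For $y\le1$ the integrand vanishes. For $y>1$, write $2ry-r^2-1=(r-r_-)(r_+-r)$, where $r_-r_+=1$. Then (5) follows from the elementary integral
$$\int_{r_-}^{r_+}\frac{dr}{r\sqrt{(r-r_-)(r_+-r)}}=\frac{\pi}{\sqrt{r_-r_+}} .$$

Multiplying $k_*$ by a smooth cutoff and renormalizing, we obtain a smooth function $k$ with
$$0\le k\le(1+\eta)k_*,\qquad \operatorname{supp}k\subset(1/2,K)\text{ for some }K<\infty,\qquad \int2k(v)e^{-v}dv=1 .$$
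Set
$$b(\ell)=\int\min(\ell,e^v)\,2k(v)e^{-v}\,dv,\qquad \ell\ge0 .$$
Then $0\le b(\ell)\le\ell$ and $b(1)=1$. The function $b$ is smooth, is constant for $\ell\ge e^K$, and satisfies $\tfrac12\ell^2b''(\ell)=-k(\log\ell)$. Taylor's theorem gives, uniformly in $\ell>0$ and $\delta\le1/2$,
$$|b(\ell(1\pm\delta))-b(\ell)|\le C\delta,\qquad \frac{b(\ell(1+\delta))+b(\ell(1-\delta))}2-b(\ell)=-\delta^2k(\log\ell)+O(\delta^3). \tag{6}$$

**Step 2: condition (i).** Let $B_z=\{b(\ell_z^+)+b(\ell_z^-)\}/2-1$, which lies in $[-1,C]$. By $b(\ell)\le\ell$ and (4),
$$\log Q_\delta\ge p\sum_zB_z-p^2\sum_zB_z^2 . \tag{7}$$

Follow these quantities as the responses arrive. Initially every $B_z$ is zero, and response $s$ changes only $B_{Z_s}$, by an amount $\Delta_s$. Let $\ell_{(s)}^\pm$ be the two likelihood ratios of context $Z_s$ just before response $s$, and put
$$g_s=\tfrac12\{k(\log\ell_{(s)}^+)+k(\log\ell_{(s)}^-)\},\qquad A_\delta=p\delta^2\sum_{s=1}^Ng_s .$$
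Under $\mathbb P_0$, the score $W_s$ is a fair sign given the past and $(X_s,Z_s)$. By (6), $|\Delta_s|\le C\delta$, and the conditional mean of $\Delta_s$ is $-\delta^2g_s+O(\delta^3)$.

It follows that $p\sum_zB_z+A_\delta$ is the sum of two terms. The first is a mean-zero martingale with variance $O(p^2\delta^2N)=O(1/L)$. The second is bounded by $O(p\delta^3N)=O(1/L)$.

Response $s$ changes $\sum_zB_z^2$ by $2B_{Z_s}\Delta_s+\Delta_s^2$, with $B_{Z_s}$ evaluated before the response. This has conditional mean $O(\delta^2)$. Hence $\mathbb E_0\,p^2\sum_zB_z^2=O(p^2\delta^2N)=O(1/L)$. Together with (7), these bounds prove (i).

**Step 3: condition (ii).** Suppose that context $Z_s$ has $t$ earlier scores with sum $S$. Then
$$\log\ell_{(s)}^\pm=\pm S\operatorname{artanh}\delta+\tfrac t2\log(1-\delta^2).$$
If $S=0$, then $g_s=0$. Otherwise only the term with $\pm S>0$ can contribute, so $g_s=k(v(\delta))/2$, where
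$$v(\delta)=|S|\operatorname{artanh}\delta+\tfrac t2\log(1-\delta^2).$$
We claim that, uniformly in $t$ and $S$,
$$\int_Ik(v(\delta))\,\frac{d\delta}\delta\le\frac{1+\eta}c+o(1). \tag{8}$$
Wherever the integrand is positive, $v(\delta)\le K$. Since $\operatorname{artanh}\delta\ge\delta$ and $-\log(1-\delta^2)\le4\delta^2/3$, this implies
$$\delta|S|\le K+\tfrac23\delta^2t. \tag{9}$$
We split this set of $\delta$ into two parts.

On the part where $\delta^2t\le L^2$, inequality (9) and $\delta\le L^{-2}$ give
$$\big|v(\delta)-(\delta|S|-\delta^2t/2)\big|\le\delta^3|S|+\delta^4t=O(L^{-2}).$$
As $k$ is Lipschitz, $k(v(\delta))\le(1+\eta)k_*(\delta|S|-\delta^2t/2)+O(L^{-2})$. Apply (5) with $r=\delta\sqrt t$ and $y=|S|/\sqrt t$. This part contributes at most $(1+\eta)/c+O(1/L)$.

On the part where $\delta^2t>L^2$, inequality (9) gives, for large $N$,
$$\delta v'(\delta)=\frac{\delta|S|-\delta^2t}{1-\delta^2}\le-\frac{L^2}4 .$$
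This part lies in $\{\delta>|S|/t\}$, where $v$ is strictly decreasing, and $v$ maps it into $(1/2,K)$. By a change of variables, its measure under $d\delta/\delta$ is at most $4K/L^2$. Since $k$ is bounded, (8) follows.

Finally, $p\delta^2=(1+\eta)\varepsilon^2$ does not depend on $\delta$. Summing (8) over the $N$ responses,
$$\int A_\delta\,\nu(d\delta)\le(1+\eta)\varepsilon^2\cdot\frac N2\cdot\frac{(1+\eta)/c+o(1)}{(1/2+o(1))L}=\frac{(1+\eta)^2\Lambda}c+o(1).$$
This proves (ii), and hence (3) in case (a).

### C.4 The Converse for Fixed Designs

We use a truncated second moment argument, as in Ingster and Suslina (2003), together with a weighted average over $\delta$. Write $\delta^2=\varepsilon^2e^h$ with $h\in[\eta L,(1-\eta)L]$. Let $\nu$ give $h$ the density $h/H$, where $H=(1-2\eta)L^2/2$. Then $p=(1+\eta)e^{-h}$ and $p\delta^2N=O(L^2)$, and $\delta\to0$ uniformly.

Condition on the design, and let $N_z$ be the number of responses in context $z$. Under $\mathbb P_0$, the pairs $(\ell_z^+,\ell_z^-)$ are independent across $z$. Call $z$ *heavy* if $N_z\delta^2\ge2(1-\eta)h$, and *light* otherwise. Put
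$$A_\delta=(1+\eta)\,p\cdot\#\{\text{heavy contexts}\}.$$

**Condition (i).** Each heavy factor of $Q_\delta$ is at least $1-p$, which exceeds $e^{-(1+\eta)p}$ for large $N$. For light $z$, let $\Gamma=e^{(1-\eta/2)h}$ and
$$B_z=\{\min(\ell_z^+,\Gamma)+\min(\ell_z^-,\Gamma)\}/2-1 .$$
By (4), $\log Q_\delta+A_\delta\ge p\sum B_z-p^2\sum B_z^2$, where the sums run over light contexts. We claim that, for large $N$,
$$|\mathbb E_0B_z|\le N_z\delta^2e^{-\eta^2h/16},\qquad \mathbb E_0B_z^2\le2N_z\delta^2\,\Gamma. \tag{10}$$
Write $\ell=\ell_z^+$. By symmetry and convexity, $|\mathbb E_0B_z|=\mathbb E_0(\ell-\Gamma)_+$ and $\mathbb E_0B_z^2\le\mathbb E_0\{\min(\ell,\Gamma)-1\}^2$.

If $N_z\delta^2\le1$, then $\mathbb E_0(\ell-1)^2=(1+\delta^2)^{N_z}-1\le2N_z\delta^2$. Since $(\ell-\Gamma)_+\le(\ell-1)^2/(\Gamma-1)$, both bounds follow.

If $N_z\delta^2>1$, the second bound follows from $\mathbb E_0\{\min(\ell,\Gamma)-1\}^2\le\Gamma+1$. For the first, take $q=\eta/4$. Because $z$ is light,
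$$\mathbb E_0\ell^{1+q}=\Big\{1+\frac{q(1+q)\delta^2}2+O(\delta^4)\Big\}^{N_z}\le\exp\{q(1+q)(1-\eta)(1+o(1))h\}\le e^{q(1-3\eta/4)h}.$$
Thus $\mathbb E_0(\ell-\Gamma)_+\le\Gamma^{-q}\,\mathbb E_0\ell^{1+q}\le e^{-\eta^2h/16}$, which proves (10).

Since $\sum_zN_z\le N$ and $h\ge\eta L$, we obtain
$$p\sum|\mathbb E_0B_z|=O(L^2e^{-\eta^2h/16})\to0,\qquad p^2\sum\mathbb E_0B_z^2=O(L^2e^{-\eta h/2})\to0 .$$
By independence, the second quantity also bounds the variance of $p\sum B_z$. This proves (i).

**Condition (ii).** Context $z$ is heavy exactly when $he^{-h}\le N_z\varepsilon^2/\{2(1-\eta)\}$. The left side is decreasing on our range of $h$. If $z$ is heavy for some $h$, let $h_z\geq \eta L$ be the smallest such value. Then
$$\int_{h_z}^\infty he^{-h}dh=\Big(1+\frac1{h_z}\Big)h_ze^{-h_z}\le\Big(1+\frac1{\eta L}\Big)\frac{N_z\varepsilon^2}{2(1-\eta)} .$$
Summing over $z$ gives
$$\int A_\delta\,\nu(d\delta)\le\frac{(1+\eta)^2}H\Big(1+\frac1{\eta L}\Big)\frac{N\varepsilon^2}{2(1-\eta)}=\frac{(1+\eta)^2\Lambda}{(1-\eta)(1-2\eta)}+o(1).$$
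This proves (ii), and hence (3) in case (b). ∎

## D Proofs for Confidence Statements

### D.1 Proof of Corollary 3.4

For $\theta>0$, inequality (2) gives
$$\mathbb P_f\{D>\log(1/\alpha)/\theta\}\le(1-\theta)^{\log(1/\alpha)/\theta}\le\alpha .$$
Coverage is trivial for $\theta=0$, and the limit under $H_0$ follows from Theorem 3.2(b). For the converse, apply (3) with $\varepsilon^2=\Lambda L/N$ and $\phi=\mathbf 1\{\tilde\theta\ge\varepsilon^2\}$. The left side of (3) is at most $\alpha$ by coverage. ∎

### D.2 Proof of Theorem 3.5

**Impossibility.** Suppose that $\mathbb P_f(|\hat\sigma-\sqrt\theta|\le ar_N)\ge1-\alpha$ for all $f$, for infinitely many $N$. The test that rejects when $\hat\sigma>ar_N$ has level $\alpha$, and it has power at least $1-\alpha$ when $\sqrt\theta\ge3ar_N$. Theorem 3.3 with $\Lambda=9a^2$ then gives $\alpha\ge(1-\alpha)e^{-9a^2/c}$ in either class. This fails for small $a$, because $\alpha<1/2$.

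**An unbiased estimator for one context.** Let $M$ be the power of two in $[N,2N)$, and let $\mathcal M=\{2,4,\dots,M\}$. For a context with effect $\tau$, consider two independent infinite sequences of scores. Let $S_n$ be the partial sums of the first, and let $U_n'$ be the statistic of Section 3.2 computed from the second.

Let $R$ be the smallest $n\in\mathcal M$ with $S_n^2\ge9n\log(eM/n)$, with $R=M$ if there is none. Define nonincreasing weights on $\mathcal M$ by
$$\text{fixed: }\ \rho_n=1/n;\qquad\text{adaptive: }\ \rho_2=1,\quad\rho_{2n}=\min\{\rho_n,\ S_n^2/n^2+1/n\}.$$
In both cases $\rho_n\ge1/n$. With $V$ an independent uniform variable on $(0,1)$, set
$$G=U_R'\,\mathbf 1\{V\le\rho_R\}/\rho_R .$$
Since $R$ and $\rho_R$ depend only on the first sequence, $\mathbb EG=\tau^2$.

To compute $G$, we extend the first sequence to length $n$ only if $n\le R$ and $V\le\rho_n$. Both conditions are known from the earlier levels. If we reach $R$, we collect $R$ scores of the second sequence, and otherwise $G=0$. The cost is at most
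$$2\sum_{n\in\mathcal M}n\,\mathbf 1\{n\le R,\ V\le\rho_n\}.$$
For the fixed design we instead reserve $2\sum_{n\in\mathcal M}n\,\mathbf 1\{V\le1/n\}$ responses in advance.

**Two bounds on $R$.** In this proof $C$ denotes absolute constants. We have
$$\tau^2\,\mathbb ER\le CL,\qquad \mathbb E(1/R)\le2\tau^2+2/M. \tag{11}$$
For the first bound, assume $\tau\ne0$. Hoeffding's inequality gives $\mathbb P(|S_n|<n|\tau|/2)\le e^{-n\tau^2/8}$, and comparison with an integral gives
$$\sum_{n\in\mathcal M}n\,\mathbb P(|S_n|<n|\tau|/2)\le16/\tau^2. \tag{12}$$
If $n\ge36\log(eM)/\tau^2$, then $R>n$ implies $|S_n|<n|\tau|/2$. The first bound now follows from $\mathbb ER=2+\sum_{n\in\mathcal M}n\,\mathbb P(R>n)$.

For the second bound, the levels with $n\tau^2>1$ contribute at most $2\tau^2$, and level $M$ contributes at most $1/M$. At any other level, $R=n$ implies $|S_n-n\tau|\ge2\sqrt{n\log(eM/n)}$. This has probability at most $2n^2/(eM)^2$, so these levels contribute at most $1/M$ in total.

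**Cost.** The fixed design reserves $2|\mathcal M|\le CL$ responses in expectation. For the adaptive design and $n\ge4$, with $m=n/2$,
$$\rho_n\le2\tau^2+2(S_m/m-\tau)^2+1/m .$$
Hence $\mathbb E[\rho_n\mathbf 1\{R\ge n\}]\le2\tau^2\,\mathbb P(R\ge n)+6/n$, which also holds for $n=2$. By (11), the expected cost is at most $8\tau^2\,\mathbb ER+12|\mathcal M|\le CL$.

**Variance.** The variance formula for a U-statistic gives $\mathbb EU_n'^2\le\tau^4+4\tau^2/n+4/n^2$. Since $1/\rho_R\le R$,
$$\mathbb EG^2\le\tau^4\,\mathbb E(1/\rho_R)+4\tau^2+4\,\mathbb E(1/R).$$
For the fixed design, $\tau^4\,\mathbb E(1/\rho_R)=\tau^4\,\mathbb ER\le CL\tau^2$. For the adaptive design and $\tau\ne0$,
$$1/\rho_R\le4/\tau^2+\sum_{n\in\mathcal M}n\,\mathbf 1\{|S_n|<n|\tau|/2\},$$
so (12) gives $\tau^4\,\mathbb E(1/\rho_R)\le20\tau^2$. Therefore $\mathbb EG^2\le C(\kappa\tau^2+1/N)$, where $\kappa=L$ for the fixed design and $\kappa=1$ for the adaptive design. In both cases $r_N^2=\kappa L/N$.

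**Averaging.** Draw $J=\lfloor\alpha N/(2C_1L)\rfloor$ contexts independently from $\mu$, where $C_1L$ bounds the expected cost of one context. We may assume $J\ge1$, since the remaining values of $N$ are covered by enlarging $C_\alpha$. By Markov's inequality, the total cost exceeds $N$ with probability at most $\alpha/2$. In that case we stop and report zero. Otherwise we report $\hat\sigma=(\bar G_+)^{1/2}$, where $\bar G$ is the average of the $J$ values of $G$.

Ignoring the budget, $\bar G$ has mean $\theta$ and variance at most $C(\kappa\theta+1/N)/J$. By Chebyshev's inequality there is $K_\alpha\ge1$ such that, with probability at least $1-\alpha/2$,
$$|\bar G-\theta|\le K_\alpha(r_N\sqrt\theta+r_N^2).$$
On this event, $|(\bar G_+)^{1/2}-\sqrt\theta|$ is at most $|\bar G-\theta|/\sqrt\theta\le2K_\alpha r_N$ when $\sqrt\theta\ge r_N$. It is at most $|\bar G-\theta|^{1/2}\le\sqrt{2K_\alpha}\,r_N$ otherwise. A union bound completes the proof. ∎

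## E Factors with More Than Two Levels

Let $w(x,z)\le1/N$ be the probability that cell $(x,z)$ appears in the drawn comparison, so that $\sum w=2$. Put $p=2(1+\eta)\varepsilon^2/\delta^2$. Independently across cells, let $f(x,z)$ equal $1/2$ with probability $1-p$, and each of $(1\pm\delta)/2$ with probability $p/2$.

Then $\theta$ has mean $p\delta^2/2=(1+\eta)\varepsilon^2$. Resampling one cell changes $\theta$ with probability at most $2p$, and by at most $\delta^2w(x,z)$. The Efron–Stein inequality bounds the variance of $\theta$ by $p\delta^4\sum w^2=O(\varepsilon^2/N)$. So $\theta\ge\varepsilon^2$ with prior probability tending to one, uniformly in $\delta$.

The averaged likelihood ratio is $Q_\delta$ of Appendix C.2, with cells in place of contexts and $W_s=2Y_s-1$. Appendices C.3 and C.4 therefore apply with $2\varepsilon^2$ in place of $\varepsilon^2$, and they give (3) with $2\Lambda'$ in place of $\Lambda'$. ∎
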